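\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\Sing}{\mathscr S}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dfn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[Measures of maximal entropy on homoclinic classes]{Measures of maximal entropy on homoclinic classes:\\ $C^1$ maps and arbitrary critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

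\begin{abstract}
For every $C^1$ local diffeomorphism and every $C^{1+}$ map of a closed manifold, we prove that a homoclinic class of hyperbolic measures contains at most one measure of maximal entropy, which is then Bernoulli up to a period. No domination is assumed in the first case, and nothing is assumed about the critical set in the second. The result extends to H\"older potentials, and to maps with discontinuities if the measures approach them slowly. An example shows that this proviso cannot be removed. As an application, we answer two questions of Lima, Obata and Poletti on partially hyperbolic endomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant probability measure is a \emph{measure of maximal entropy} if no other one has larger Kolmogorov-Sina{\u\i} entropy. Beyond uniform hyperbolicity, many proofs that such a measure is unique rely on a criterion of Buzzi, Crovisier and Sarig \cite{BCS}: for a $C^{1+}$ diffeomorphism, a homoclinic class of hyperbolic measures contains at most one measure of maximal entropy. Here $C^{1+}$ means $C^{1+\beta}$ for some $\beta>0$. The criterion turns uniqueness into a question about intersections of invariant manifolds. Its proof uses the countable Markov partitions of Sarig \cite{Sar13} and Ben Ovadia \cite{BO}, which also give the Bernoulli property \cite{Sar11}.

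Lima, Obata and Poletti \cite[Theorem A]{LOP} extended the criterion to non-invertible maps with a singular set $\Sing$, made of critical points and discontinuities, using the coding of \cite{ALP}. They make three assumptions:
\begin{enumerate}[$\circ$]
\item the derivative is H\"older continuous away from $\Sing$;
\item the map and its inverse branches obey polynomial bounds near $\Sing$, which are part of their conditions (A1)--(A7);
\item the measures are \emph{adapted}, i.e.\ $\log d(\cdot,\Sing)$ is integrable.
\end{enumerate}
Checking these can be a large part of an application, see \cite{LLN}. Recent works go further for specific systems: Climenhaga and Day \cite{CD} obtain uniqueness for finite horizon Sina{\u\i} billiards without adaptedness, and Delplanque and Li \cite{DL} allow arbitrary critical sets for $C^\infty$ maps whose entropy is so large that the maximal measures are expanding.

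In this paper we determine the role of these assumptions in the general criterion. We begin with maps that have no discontinuities. The definitions are in Section \ref{sec.prelim}. Isomorphisms and supports refer to the natural extension.

\begin{ltheorem}\label{thm.A}
Let $M$ be a closed manifold, let $\vf:M\to\R$ be H\"older continuous, and let $f:M\to M$ be
\begin{enumerate}[(1)]
\item a $C^1$ local diffeomorphism, or
\item a $C^{1+}$ map, with an arbitrary critical set.
\end{enumerate}
Then each homoclinic class of ergodic hyperbolic measures contains at most one equilibrium state of $\vf$, and in particular at most one measure of maximal entropy. Such an equilibrium state is isomorphic to the product of a Bernoulli shift and a finite rotation. Its support contains the support of every measure in the class, and the set ${\rm HC}(\mathcal O)$ for every periodic orbit $\mathcal O$ in the class. At most countably many classes contain an equilibrium state.
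\end{ltheorem}

In case (2) every hyperbolic measure has stable and unstable manifolds, even if it charges the critical set or has the exponent $-\infty$. In case (1) these manifolds may fail to exist \cite{Pugh,BCSh}, and homoclinic classes consist, by definition, of measures that have them. They do exist under domination \cite{ABC}, but we do not assume domination. Thus, for diffeomorphisms and local diffeomorphisms, the only role of the H\"older hypothesis in the criterion is to provide the invariant manifolds.

\subsection{Maps with discontinuities}
Theorem \ref{thm.A} is a special case of the next result, which uses two conditions on a measure, stated in Section \ref{ss.R}. Condition (R1) asks that the measure has invariant manifolds and that, around typical points, $f$ is bi-Lipschitz on balls whose radii and constants have integrable logarithms. Condition (R2) asks that $df$ is H\"older on balls whose radii and constants vary subexponentially along typical orbits. The first involves no H\"older continuity, and the second no invertibility.

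\begin{ltheorem}\label{thm.B}
Let $M$ be a Riemannian manifold, $\D\subset M$ a closed set, $f:M\setminus\D\to M$ a $C^1$ map, and $\vf$ a bounded H\"older function with finite pressure. The conclusions of Theorem \ref{thm.A} hold for the homoclinic classes of ergodic hyperbolic measures that satisfy (R1) or (R2).
\end{ltheorem}

The adapted hyperbolic measures of \cite{LOP} satisfy (R1), so Theorem \ref{thm.B} contains their Theorem A. Two comments are needed. Finiteness of the entropy is implicit in their proof, which uses Gurevich's theorem. Also, they identify the support with ${\rm HC}(\mathcal O)$, while we prove one inclusion; the other does not involve entropy, and in their setting it follows from their inclination lemma.

It is natural to ask whether the condition on the approach to the discontinuities can be dropped as well. It cannot, and the exponent $1$ in the definition of adaptedness is optimal.

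\begin{ltheorem}\label{thm.C}
There is a map of $\mathbb T^2$, locally affine outside its singular set $\Sing$ and satisfying (A1)--(A7), that has exactly two ergodic measures of maximal entropy $\mu_+,\mu_-$. They are hyperbolic, have invariant manifolds and are homoclinically related. Moreover $|\log d(\cdot,\Sing)|^\gamma\in L^1(\mu_\pm)$ for every $0<\gamma<1$.
\end{ltheorem}

One case is left open by these theorems.

\begin{question}
Does Theorem \ref{thm.A} hold for $C^1$ maps with critical points, for measures that have invariant manifolds but satisfy neither (R1) nor (R2)?
\end{question}

\subsection{Partially hyperbolic endomorphisms}
A $C^1$ local diffeomorphism $f$ of a closed connected manifold is \emph{codimension one partially hyperbolic} if its natural extension carries a dominated splitting $E^c\oplus E^u$, with $\dim E^c=1$ and $E^u$ uniformly expanded. Such a map has a measure of maximal entropy \cite{AC}. Suppose that $\htop(f)>\log\deg f$. For $f\in C^{1+}$, \cite[Theorem C]{LOP} gives finitely many ergodic ones, and only one if every unstable curve has a dense forward orbit. Questions 2 and 3 of \cite{LOP} ask whether $C^1$ regularity suffices, and whether transitivity suffices for uniqueness. Under the same entropy assumption, both answers are positive.

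\begin{ltheorem}\label{thm.D}
Let $f$ be a $C^1$ codimension one partially hyperbolic endomorphism with $\htop(f)>\log\deg f$. Then $f$ has finitely many ergodic measures of maximal entropy, each Bernoulli up to a period. If every point is non-wandering, e.g.\ if $f$ is transitive or preserves a volume, then the measure of maximal entropy is unique and Bernoulli.
\end{ltheorem}

The condition on unstable curves in \cite{LOP} implies transitivity, so it is covered. Related results on endomorphisms can be found in \cite{ArC,Ghe,ZZ}.

\subsection{Method and related work}
We use no Markov partition. Suppose that long orbit segments of two equilibrium states can be concatenated. There are then more concatenations than the pressure allows, so a typical one can be split in many ways. Arguments of this kind descend from Bowen's work on specification \cite{Bow}, see e.g.\ Pavlov \cite{Pav19}. The closest precedent is the recent paper of Lin and Tian \cite{LT}. They prove uniqueness for transitive $C^{1+}$ surface diffeomorphisms with positive entropy by comparing the splittings of concatenated return branches, and we share this idea with them.

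Two ingredients are added here. First, we construct charts that give topological hyperbolicity without any cone condition, and we concatenate orbits by degree theory, as with the windows of Easton \cite{Eas} and Zgliczy\'nski and Gidea \cite{ZG}. This is what allows $C^1$ regularity. Second, we cut orbits at random times and bound a relative entropy. This yields a form of local product structure (Proposition \ref{prop.product}), from which uniqueness, the support and the Bernoulli property all follow. The last deduction goes back to Ledrappier \cite{Led} and Berbee \cite{Ber}. The example in Theorem \ref{thm.C} is in the spirit of Pavlov's subshifts \cite{Pav16}.

\subsection{Organization of the paper}
Section \ref{sec.prelim} contains the definitions. The charts are constructed in Section \ref{sec.charts} and used in Section \ref{sec.branches} to concatenate orbits. Theorems \ref{thm.A} and \ref{thm.B} are proved in Section \ref{sec.count}, Theorem \ref{thm.C} in Section \ref{sec.example}, and Theorem \ref{thm.D} in Section \ref{sec.ph}.

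\section{Preliminaries}\label{sec.prelim}

\subsection{Natural extension and pressure}
Let $M,\D,f,\vf$ be as in Theorem \ref{thm.B}, and let $d=\dim M$. If $M$ has a boundary, we include it in $\D$. The natural extension is the Polish space
$$
X=\{x=(x_n)_{n\in\Z}\in (M\setminus\D)^{\Z}: f(x_n)=x_{n+1}\text{ for all }n\},
$$
with the left shift $T$. We identify $f$-invariant probability measures that vanish on $\D$ with $T$-invariant ones, and write $\vf(x)=\vf(x_0)$. The \emph{pressure} is $P=\sup_\mu\{h(\mu)+\int\vf\,d\mu\}$, assumed finite. An \emph{equilibrium state} attains the supremum.

Given an ergodic $\mu$, a measurable $g:X\to(0,\infty)$ is \emph{tempered} if $\frac1n\log g(T^nx)\to0$ as $n\to\pm\infty$, for a.e.\ $x$. We use the standard fact that $g$ is tempered whenever $\log g\circ T-\log g$ is bounded above, or below, by an integrable function.

\subsection{Hyperbolic measures}
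An ergodic $\mu$ is \emph{hyperbolic} if $\log^+\|df\|\in L^1(\mu)$ and no Lyapunov exponent is zero. The exponent $-\infty$ is allowed. By the semi-invertible Oseledets theorem \cite{FLQ}, there is a measurable splitting $T_{x_0}M=E^s_x\oplus E^u_x$, corresponding to the negative and positive exponents, with $dfE^s_x\subset E^s_{Tx}$ and $dfE^u_x=E^u_{Tx}$. The \emph{index} of $\mu$ is $k=\dim E^s$.

We write points of $\R^d=\R^k\times\R^{d-k}$ as $(s,u)$ and use the norm $\max(|s|,|u|)$. Its closed unit ball is $Q$. The sets $\{u=0\}$ and $\{s=0\}$ are the \emph{stable} and \emph{unstable axes}.

\begin{lemma}\label{lem.frames}
There are $\chi>0$ and measurable isomorphisms $C_x:\R^d\to T_{x_0}M$, taking the axes to $E^s_x$ and $E^u_x$, such that $\|C_x\|\le2$, $\|C_x^{-1}\|$ is tempered, and
$$
C_{Tx}^{-1}\circ df\circ C_x=\diag(L^s_x,L^u_x)\quad\text{with}\quad\|L^s_x\|,\ \|(L^u_x)^{-1}\|\le e^{-\chi}.
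$$
\end{lemma}

\begin{proof}
This is Pesin's reduction; we check that $df$ need not be invertible. The function $\log|\det df|_{E^u}|$ has integrable positive part and finite Birkhoff limits, so it is integrable. Hence so is $\log^+\|(df|_{E^u})^{-1}\|$, and the invertible Oseledets theorem applies on $E^u$. Take $\chi$ smaller than the modulus of every exponent. Let $C_x$ be isometric on each axis for the squared norms $\sum_{n\ge0}e^{2\chi n}\|df^{n}v\|^2$ on $E^s$ and $\sum_{n\ge0}e^{2\chi n}\|df^{-n}v\|^2$ on $E^u$. Only temperedness needs proof.

The suprema $N^s,N^u\ge1$ of these sums over unit vectors satisfy
$$
N^s\le1+e^{2\chi}\|df\|^2\,N^s\circ T,\qquad N^u\circ T\le1+e^{2\chi}\|(df|_{E^u})^{-1}\|^2\,N^u,
$$
so they are tempered. Let $J$ be the Jacobian of the orthogonal projection $E^u\to(E^s)^\perp$. The Jacobian of $df$ on $TM/E^s$ equals $|\det df|_{E^u}|\cdot J\circ T/J$ and is at most $\|df\|^{d-k}$. So $J$ is tempered, and it is a lower bound for $\sin\angle(E^s,E^u)$.
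\end{proof}

\dfn{Invariant manifolds} A hyperbolic measure \emph{has invariant manifolds} if there are measurable families of embedded open $C^1$ discs $W^s(x),W^u(x)\subset M\setminus\D$ through $x_0$ such that, for a.e.\ $x$:
\begin{enumerate}[({IM}1)]
\item $W^s(x)$ and $W^u(x)$ are tangent at $x_0$ to $E^s_x$ and $E^u_x$;
\item $f(W^s(x))\subset W^s(Tx)$, and there is a $C^1$ map $g_x:W^u(Tx)\to W^u(x)$ with $f\circ g_x={\rm Id}$ and $g_x(x_1)=x_0$;
\item the diameters of $f^n(W^s(x))$ and $g_{T^{-n}x}\circ\cdots\circ g_{T^{-1}x}(W^u(x))$ tend to zero exponentially fast.
\end{enumerate}
Our results hold for any choice of these families.

\dfn{Homoclinic relation} Let $\mu,\nu$ have invariant manifolds and the same index, and let $x,y$ be typical for $\mu,\nu$. A \emph{transverse orbit from $x$ to $y$} is a point $z\in X$ with $z_0\in W^u(x)$, whose past is given by the maps $g_{T^{-j}x}$, such that $z_m\in W^s(y)$ for some $m\ge0$ and
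$$
df^n\big(T_{z_0}W^u(x)\big)\oplus T_{z_n}W^s(T^{n-m}y)=T_{z_n}M\quad\text{for all }n\ge m.
$$
It is enough to check $n=m$ if $z$ contains no critical point, as is required in \cite{LOP}. We write $\mu\preceq\nu$ if such orbits exist for all $x$ in a set of positive $\mu$-measure and all $y$ in a set of positive $\nu$-measure. The measures are \emph{homoclinically related} if $\mu\preceq\nu$ and $\nu\preceq\mu$. \emph{Homoclinic classes} are the classes of the equivalence relation that this generates. For a hyperbolic periodic orbit $\mathcal O$, the set ${\rm HC}(\mathcal O)\subset X$ is the closure of the iterates of the transverse orbits between points of $\mathcal O$.

\subsection{Assumptions (R1) and (R2)}\label{ss.R}
Let $\mu$ be hyperbolic.
\begin{enumerate}[(R1)]
\item The measure $\mu$ has invariant manifolds, and there is $r:X\to(0,1]$ with $\log r\in L^1(\mu)$ such that the following holds for a.e.\ $x$. The map $f$ is a diffeomorphism from an open set containing $B(x_0,r(x))$ onto an open set containing $B(x_1,r(x))$. On these balls, $f$ and its inverse are $r(x)^{-1}$-Lipschitz.
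\item There are $\beta>0$ and a tempered $r:X\to(0,1]$ such that the following holds for a.e.\ $x$. The map $\exp_{x_0}$ is a $2$-bi-Lipschitz diffeomorphism from the ball of radius $r(x)$ onto $B(x_0,r(x))\subset M\setminus\D$, where $\|df\|\le r(x)^{-1}$. On the ball of radius $r(x)r(Tx)$, the derivative of $f_x=\exp_{x_1}^{-1}\circ f\circ\exp_{x_0}$ is $\beta$-H\"older with constant $r(x)^{-1}$.
\end{enumerate}

In Theorem \ref{thm.A} the pressure is finite and these conditions hold with constant $r$: (R1) in case (1) and (R2) in case (2). So Theorem \ref{thm.A} follows from Theorem \ref{thm.B}. In the setting of \cite{LOP}, conditions (A5) and (A6) give (R1) for adapted measures, with $r(x)$ a constant times a power of $\min\{1,d(x_0,\Sing),d(x_1,\Sing)\}$ and with the invariant manifolds of \cite{ALP}.

\section{Saddle charts}\label{sec.charts}

\dfn{Saddle charts} These consist of a number $\lambda\in(0,1)$ and a measurable family of $C^1$ embeddings $\Psi_x$ of a neighborhood of $Q$ into $M\setminus\D$, with the three properties below for a.e.\ $x$. We write $Q_x=\Psi_x(Q)$ and $(s_x,u_x)=\Psi_x^{-1}$.
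\begin{enumerate}[({SC}1)]
\item $\Psi_x(0)=x_0$, the map $\Psi_x$ is $1$-Lipschitz on $Q$, and $Q_x\supset B(x_0,\rho(x))$ for a tempered $\rho\le1$.
\item If $p\in Q_x$ and $f(p)\in Q_{Tx}$, then
$$|s_{Tx}(f(p))|\le\lambda|s_x(p)|\quad\text{and}\quad|u_x(p)|\le\lambda|u_{Tx}(f(p))|.$$
\item $f$ is an injective immersion on the part of the disc $\{s_x=0\}$ that it maps into $Q_{Tx}$.
\end{enumerate}

Condition (SC2) compares a point with the axes, and never with another point. It is much weaker than a cone condition.

\begin{proposition}\label{prop.charts}
A hyperbolic measure that satisfies {\rm(R1)} or {\rm(R2)} has saddle charts. Under {\rm(R1)} they can be chosen with $\{u_x=0\}\subset W^s(x)$. Under {\rm(R2)} the open axes of the charts are invariant manifolds.
\end{proposition}

\begin{proof}[Proof under {\rm(R1)}]
The distances to $W^u$ and to $W^s$ are each governed by a cocycle whose exponents have a single sign. For such cocycles $C^1$ estimates suffice, as in \cite{ABC}.

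\dfn{Step 1} \emph{Straightening the manifolds.} In the coordinates $\exp_{x_0}\circ C_x$, the discs $W^s(x),W^u(x)$ are, near the origin, graphs $u=\gamma^s(s)$ and $s=\gamma^u(u)$ tangent to the axes. Put $\Phi_x(s,u)=\exp_{x_0}C_x(s+\gamma^u(u),u+\gamma^s(s))$, so that $d\Phi_x(0)=C_x$. There are a set $Y$ of positive measure and constants $\delta<1<C$ such that, for $x\in Y$:
\begin{enumerate}[$\circ$]
\item $\Phi_x$ is a $C$-bi-Lipschitz $C^1$ embedding of $\delta Q$ whose image contains $B(x_0,\delta/C)$;
\item the preimages of $W^s(x)$ and $W^u(x)$ in $\delta Q$ are the two axes.
\end{enumerate}
Let $\ell$ be the first return time to $Y$ and $S=T^\ell$ the return map. Put $\Lambda(x)=C^2\prod_{0\le i<\ell(x)}r(T^ix)^{-1}$. By Kac's formula, $\ell$ and $\log\Lambda$ are integrable on $Y$. By (R1), the diffeomorphism $G_x=\Phi_{Sx}^{-1}\circ f^\ell\circ\Phi_x$ and its inverse are defined and $\Lambda$-Lipschitz on the open ball of radius $\delta/\Lambda$.

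\dfn{Step 2} \emph{Distances to the axes.} On this ball, (IM2) shows that $G_x$ maps the stable axis into itself and that $G_x^{-1}$ maps the unstable axis into itself. For the latter, note that two continuous inverse branches on a connected disc that agree at its center coincide. By invariance of domain, both maps preserve both axes in the ball of radius $\delta/\Lambda^2$.

Let $|(s,u)|<\delta/\Lambda^3$ and $(s',u')=G_x(s,u)$. Comparing $G_x(s,u)$ with $G_x(0,u)$, and $G_x^{-1}(s',u')$ with $G_x^{-1}(s',0)$, we get $|s'|\le\Lambda|s|$ and $|u|\le\Lambda|u'|$. By Lemma \ref{lem.frames} and the continuity of $dG_x$, the same comparison gives these inequalities with $e^{-\chi\ell/2}$ in place of $\Lambda$, on a ball of some radius $\delta(x)>0$.

Given $\delta_0>0$, put $a(x)=-\chi\ell(x)/2$ if $\delta(x)\ge\delta_0$, and $a(x)=\log\Lambda(x)$ otherwise. By dominated convergence we can fix $\delta_0$ with $\int_Ya\,d\mu<0$. With $\rho_0=\frac12\min\{\delta_0,\delta/\Lambda^3\}$, we have
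\begin{equation}\label{eq.axes}
|s'|\le e^{a(x)}|s|\quad\text{and}\quad|u|\le e^{a(x)}|u'|\qquad\text{whenever }|(s,u)|\le\rho_0(x).
\end{equation}

\dfn{Step 3} \emph{Rescaling.} Fix $\lambda<1$ such that $b=a-\ell\log\lambda$ has negative integral. Let $b_n$ be its Birkhoff sums under $S$, and put $\rho_1=\lambda^\ell\rho_0/\Lambda$, so that $\log\rho_1$ is integrable. Define
$$
\alpha^s(x)=\inf_{n\ge0}\rho_1(S^nx)e^{-b_n(x)},\qquad \alpha^u(x)=\inf_{n\ge0}\rho_1(S^{-n}x)e^{-b_n(S^{-n}x)}.
$$
These functions are positive a.e.\ by Birkhoff's theorem. They are at most $\rho_1$, and
\begin{equation}\label{eq.alpha}
\alpha^s\circ S\ge e^b\alpha^s,\qquad \alpha^u\ge e^b\,\alpha^u\circ S.
\end{equation}
In particular they are tempered for $S$. For $x\in Y$ and $0\le i<\ell(x)$, set
$$
\Psi_{T^ix}(s,u)=f^i\circ\Phi_x\big(\lambda^{-i}\alpha^s(x)s,\ \lambda^i\alpha^u(x)u\big).
$$
This is a $1$-Lipschitz embedding of $Q$. Its image contains the ball around $x_i$ of radius $\lambda^\ell\min\{\alpha^s,\alpha^u\}/\Lambda$, which defines a tempered function for $T$. Thus (SC1) holds. The image lies in $B(x_i,r(T^ix))$, which gives (SC3). For $i<\ell-1$, the map $f$ reads $(s,u)\mapsto(\lambda s,\lambda^{-1}u)$ in the charts. For $i=\ell-1$, condition (SC2) follows from \eqref{eq.axes}, \eqref{eq.alpha} and $e^{a-b}=\lambda^\ell$. Finally, (IM2) gives $\{u_x=0\}\subset W^s(x)$.
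\end{proof}

\begin{proof}[Proof under {\rm(R2)}]
Fix $\ve>0$ much smaller than $\chi$. By Lemma \ref{lem.frames}, the derivative of $C_{Tx}^{-1}\circ f_x\circ C_x$ has a tempered H\"older constant on a ball of tempered radius. Choose a small enough tempered $q\le\frac18\, r\cdot r\circ T$, and replace it by $\inf_ne^{\ve|n|}q\circ T^n$. Then, on $2Q$,
$$
F_x(v):=q(Tx)^{-1}C_{Tx}^{-1}f_x(q(x)C_xv)=\diag(K^s_x,K^u_x)v+H_x(v),
$$
where $\|K^s_x\|,\|(K^u_x)^{-1}\|\le e^{\ve-\chi}$, $H_x(0)=0$, $dH_x(0)=0$, and the H\"older constant of $dH_x$ is as small as we wish, uniformly in $x$. Cutting off $H_x$ outside $Q$, we extend $F_x$ to $\R^d$ with $\|dH_x\|\le\ve$ and with the maps $dH_x$ uniformly equicontinuous. Put $\theta=e^{\ve-\chi}+2\ve<1$.

We recall Irwin's argument \cite{Irw}, which does not invert $K^s$. Write $F_n=F_{T^nx}$, and similarly $H_n,K^u_n$. The forward orbits that tend to $0$ and have a given $s_0$ are the solutions of
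$$
s_{n+1}=F_n^s(s_n,u_n),\qquad u_n=(K^u_n)^{-1}\big(u_{n+1}-H_n^u(s_n,u_n)\big),\qquad n\ge0.
$$
This is the fixed point equation of a $C^1$ $\theta$-contraction on the space of sequences tending to $0$. So the initial points form the graph of a $\theta$-Lipschitz $C^1$ function $u=\gamma^s_x(s)$, tangent to the stable axis at $0$. In the same way, the backward orbits tending to $0$ give a graph $s=\gamma^u_x(u)$. The map $F_x$ sends the first graph into its successor, and the second diffeomorphically onto its successor.

The map $\kappa_x(s,u)=(s-\gamma^u_x(u),u-\gamma^s_x(s))$ is a uniformly bi-Lipschitz $C^1$ diffeomorphism of $\R^d$. Compare $F_x(s,u)$ with $F_x(\gamma^u_x(u),u)$ and with $F_x(s,\gamma^s_x(s))$. This shows that $\kappa_{Tx}\circ F_x\circ\kappa_x^{-1}$ multiplies the norm of the first coordinate by at most $\theta$, and that of the second by at least $e^{\chi-\ve}-2\ve>1$. Hence
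$\Psi_x(v)=\exp_{x_0}\big(q(x)C_x\kappa_x^{-1}(\tfrac{1-\theta}4v)\big)$
satisfies (SC1)--(SC3), and its open axes satisfy (IM1)--(IM3).
\end{proof}

From now on, all hyperbolic measures are assumed to have invariant manifolds and saddle charts. Nothing else is used in the next two sections.

\section{Branches}\label{sec.branches}

\subsection{Concatenation}
A \emph{box} is the image $B$ of $Q$ under a $C^1$ embedding of a neighborhood of $Q$ into $M$, together with the resulting coordinates $(s_B,u_B)$. Let $B,B'$ be boxes with the same index $k$. We write $B\cap f^{-n}B'$ for the set of $p\in B$ such that $f^n(p)$ is defined and lies in $B'$.

\dfn{Strips and branches} A \emph{strip} from $B$ to $B'$, of length $|w|=n\ge1$, is a compact and relatively open subset $w$ of $B\cap f^{-n}B'$ on which $|u_B|<1$ and $|s_{B'}\circ f^n|<1$. Put
$$
\Theta_w=(s_B,\ u_{B'}\circ f^n):w\to Q.
$$
The set $w^\circ=\{p\in w:|\Theta_w(p)|<1\}$ is open in $M$, and $\Theta_w:w^\circ\to\Int Q$ is a proper $C^1$ map. We let $\deg w$ be its degree modulo $2$, i.e.\ the parity of the number of preimages of a regular value. A \emph{branch} is a strip of degree $1$.

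\medskip
Branches are non-empty. The strips of a given length from $B$ to $B'$ are closed under finite unions, intersections and differences, and the degree is additive on disjoint unions.

\begin{lemma}\label{lem.concat}
If $w$ is a branch from $B$ to $B'$ and $w'$ is a branch from $B'$ to $B''$, then $ww':=w\cap f^{-|w|}w'$ is a branch from $B$ to $B''$, of length $|w|+|w'|$.
\end{lemma}

\begin{proof}
Write $n=|w|$ and $n'=|w'|$. If $p\in ww'$ then $f^n(p)$ is interior to $B'$. So $ww'$ is relatively open in $B\cap f^{-n-n'}B''$, and it is a strip. For $\tau\in[0,1]$ and $(p,p')\in w^\circ\times w'^\circ$, put
$$
H_\tau(p,p')=\big(s_B(p),\ u_{B'}(f^np)-\tau u_{B'}(p'),\ s_{B'}(p')-\tau s_{B'}(f^np),\ u_{B''}(f^{n'}p')\big).
$$
Let $(s,u)\in\Int Q$ be a regular value of $\Theta_{ww'}$. Since $\max_{w'}|u_{B'}|<1$ and $\max_w|s_{B'}\circ f^n|<1$, the solutions of $H_\tau=(s,0,0,u)$ stay in a compact subset of $w^\circ\times w'^\circ$. So the degree of $H_\tau$ at this value does not depend on $\tau$. For $\tau=0$ it is $\deg w\cdot\deg w'=1$. For $\tau=1$ the solutions are the pairs $(p,f^np)$ with $\Theta_{ww'}(p)=(s,u)$, and they are non-degenerate. Hence $\deg ww'=1$.
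\end{proof}

For a non-empty strip $w$ put $\vf(w)=\min_w\sum_{0\le j<|w|}\vf\circ f^j$. Note that $\vf(ww')\ge\vf(w)+\vf(w')$.

\begin{lemma}\label{lem.upper}
If $w_1,\ldots,w_m$ are pairwise disjoint branches of length $n$ from $B$ to $B$, then $\sum_ie^{\vf(w_i)-nP}\le1$.
\end{lemma}

\begin{proof}
The set of $z\in X$ with $z_{jn}\in\bigcup_iw_i$ for all $j\in\Z$ is compact and $T^n$-invariant. By Lemma \ref{lem.concat} and compactness, its itinerary map is a continuous surjection onto the full shift on $m$ symbols. Lift to it the Bernoulli measure with weights $p_i$ proportional to $e^{\vf(w_i)}$, and average the lift under $T$. This gives $nP\ge\sum_ip_i(\vf(w_i)-\log p_i)=\log\sum_ie^{\vf(w_i)}$.
\end{proof}

\subsection{Blocks and tubes}
Let $\mu$ be hyperbolic, and put $\eta=(1-\lambda)/4$.

\dfn{Block} A \emph{block} of $\mu$ is a set $A\subset X$ of positive measure, together with a box $B$ and a number $\delta>0$, such that for every $x\in A$:
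\begin{enumerate}[(B1)]
\item $\rho(T^jx)\ge7\delta\lambda^{|j|}$ for all $j\in\Z$;
\item $x_0\in B\subset Q_x$, and $|\delta^{-1}(s_x,u_x)-(s_B,u_B)|\le\eta$ on $B$.
\end{enumerate}
We also require that (SC1)--(SC3) hold along the orbits of all points of $A$.

\medskip
Blocks exist. Since $\rho$ is tempered, (B1) holds on a set of positive measure when $\delta$ is small. For given $x$, (B2) holds for every box whose parametrization is $C^1$ close to $v\mapsto\Psi_x(\delta v)$. So $B$ can be taken from a fixed countable dense family of boxes, independent of $\mu$.

Let $w$ be a strip of length $n$ between the boxes of two blocks $A,A'$, and let $x\in A$, $y\in A'$. By (B2) and a linear homotopy,
\begin{equation}\label{eq.degree}
\deg w\ \text{ is the degree modulo $2$, at the value $0$, of }\ (s_x,\ u_y\circ f^n)\ \text{ on }w^\circ.
\end{equation}

\dfn{Tubes} For $n\ge1$ and $x\in A\cap T^{-n}A$, the \emph{tube} of length $n$ around $x$ is
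$$
w_n(x)=\{p\in B\cap f^{-n}B: f^j(p)\in Q_{T^jx}\text{ for }0\le j\le n\}.
$$

\begin{lemma}\label{lem.tubes}
The tube $w_n(x)$ is a branch that contains $x_0$, and
\begin{equation}\label{eq.shadow}
d(f^j(p),x_j)\le2\delta\max\{\lambda^j,\lambda^{n-j}\}\qquad\text{for }p\in w_n(x),\ 0\le j\le n.
\end{equation}
Two tubes of the same length are equal or disjoint, and there are finitely many of each length.
\end{lemma}

\begin{proof}
Let $(s_j,u_j)$ be the coordinates of $f^j(p)$ in $Q_{T^jx}$. By (B2) and (SC2),
$$
|s_j|\le(1+\eta)\delta\lambda^j\quad\text{and}\quad|u_j|\le(1+\eta)\delta\lambda^{n-j}.
$$
This gives \eqref{eq.shadow}. It also shows that $f^j(p)$ is interior to $Q_{T^jx}$, so the compact set $w_n(x)$ is relatively open. Both $|u_B(p)|$ and $|s_B(f^np)|$ are at most $(1+\eta)\lambda+\eta<1$, so $w_n(x)$ is a strip. If $s_0=0$ and $u_n=0$, then (SC2) gives $p=x_0$. Differentiating (SC2) along the orbit of $x$ shows in the same way that this zero is non-degenerate. By \eqref{eq.degree} the degree is $1$.

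Suppose that $w_n(x')$ meets $w_n(x)$. By \eqref{eq.shadow}, every $p\in w_n(x')$ satisfies $d(f^j(p),x_j)\le6\delta\max\{\lambda^j,\lambda^{n-j}\}$. This is less than $\rho(T^jx)$, by (B1) applied to $x$ and to $T^nx$. So $w_n(x')\subset w_n(x)$, and equality holds by symmetry. Finiteness follows from Lemma \ref{lem.upper}.
\end{proof}

\subsection{Transverse orbits}
The next lemma replaces the inclination lemma.

\begin{lemma}\label{lem.hetero}
Let $\mu,\nu$ have blocks $A,A'$ with boxes $B,B'$. The following holds for $\mu$-a.e.\ $x$ and $\nu$-a.e.\ $y$. If $z$ is a transverse orbit from $x$ to $y$ and $\mathcal U\subset X$ is a neighborhood of $z$, then there are a branch $c$ from $B$ to $B'$ and an integer $i$ such that every $z'\in X$ with $z'_{i}\in c$ belongs to $\mathcal U$.
\end{lemma}

\begin{proof}
We take the same $\lambda$ for both measures. By (IM3) and the temperedness of $\rho$, all large backward images of $W^u(x)$ lie in the interiors of the charts along the orbit of $x$. By (SC2) they lie in the unstable axes, and they have the same dimension as these axes. Similarly, for large $j$ a neighborhood of $z_{m+j}$ in $W^s(T^jy)$ stays in the charts at all later times, so it is an open subset of the stable axis.

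We move $x$ and $z$ far backwards and $y$ far forwards, and increase $m$ accordingly. We may then assume that, for all $j\ge0$, the point $z_{-j}$ is interior to the unstable axis of $Q_{T^{-j}x}$ and $z_{m+j}$ is interior to the stable axis of $Q_{T^jy}$. Moreover, $z_0$ is a non-degenerate zero of $(s_x,u_y\circ f^m)$. Choose a compact neighborhood $U\subset\Int Q_x$ of $z_0$, with $f^m(U)\subset\Int Q_y$, that contains no other zero. If we moved far enough and $U$ is small, then the condition $z'_0\in U$ forces $z'$ to lie in the shifted neighborhood $\mathcal U$.

Take $a,b$ large with $T^{-a}x\in A$ and $T^by\in A'$. Let $c$ be the set of $p\in B\cap f^{-(a+m+b)}B'$ such that
$$
f^{a-j}(p)\in Q_{T^{-j}x}\ \ (0\le j\le a),\qquad f^a(p)\in U,\qquad f^{a+m+j}(p)\in Q_{T^jy}\ \ (0\le j\le b).
$$
It is compact and contains $z_{-a}$. For $p\in c$, (SC2) gives $|s_x(f^ap)|\le\lambda^a$ and $|u_y(f^{a+m}p)|\le\lambda^b$. Hence $f^a(p)$ is interior to $U$ when $a,b$ are large. As in Lemma \ref{lem.tubes}, the other iterates are interior to their charts and $c$ is a strip.

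Let $p\in c$ be a zero of $(s_{T^{-a}x},\,u_{T^by}\circ f^{a+m+b})$. By (SC2), $f^a(p)$ is a zero of $(s_x,u_y\circ f^m)$, so $f^a(p)=z_0$. By (SC3), $p=z_{-a}$. The same reasoning applied to tangent vectors shows that this zero is non-degenerate. So $c$ is a branch by \eqref{eq.degree}.
\end{proof}

By Lemmas \ref{lem.concat} and \ref{lem.hetero}, if two measures lie in the same homoclinic class, then there are branches in both directions between their boxes.

\section{Equilibrium states on homoclinic classes}\label{sec.count}

\subsection{Random tubes}
Let $A$ be a block of $\mu$, let $\mu_A$ be the normalized restriction of $\mu$ to $A$, and let $0<t<\mu(A)$. Choose $x$ with law $\mu_A$. \emph{Mark} the time $0$, and mark each other time $j$ with $T^jx\in A$ independently with probability $q=t/\mu(A)$. Let $-n_-<0<n_+$ be the marked times closest to $0$, and put
$$
W_+=w_{n_+}(x),\qquad W_-=w_{n_-}(T^{-n_-}x).
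$$
Let $p_t$ be the law of $W_+$. We compare it with the weights
$$
m_t(w)=t\,e^{\vf(w)-(P+t)|w|}
$$
on the set of all tubes. By Lemma \ref{lem.upper}, their total mass is at most $t\sum_{n\ge1}e^{-tn}\le1$.

\begin{lemma}\label{lem.random}
The tube $W_-$ also has law $p_t$. The mean length is $1/t$, and the entropy of $p_t$ is at least $h(\mu)/t+\log(\mu(A)/t)$. If $\mu$ is an equilibrium state, then $\sum_wp_t(w)\log\frac{p_t(w)}{m_t(w)}$ is bounded above independently of $t$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,\xi)$, where $x$ has law $\mu$ and $\xi\in\{0,1\}^{\Z}$ marks each visit to $A$ independently with probability $q$. This system is a factor of the product of $\mu$ with a Bernoulli shift, so it is ergodic. By the Abramov-Rokhlin formula its entropy is
$$
h(\mu)+\mu(A)\big[-q\log q-(1-q)\log(1-q)\big]\ge h(\mu)+t\log(1/q).
$$
Induce it on $\{\xi_0=1\}$, which has measure $t$. The induced measure is the one described above, and $W_-$ is $W_+$ composed with the inverse of the return map. Kac's formula gives the mean length.

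The two-sided sequence of successive tubes determines $\xi$. It also determines $x$. Indeed, if $x'$ has the same sequence, then $x'_j\in Q_{T^jx}$ for all $j$, and so $x'=x$ by (SC2). Thus $W_+$ is a generator of the induced system, and Abramov's formula gives the entropy bound.

By \eqref{eq.shadow}, the Birkhoff sum of $\vf$ varies on each tube by at most a constant $V$. By Kac's formula, the mean of $\vf(W_+)$ is then at least $t^{-1}\int\vf\,d\mu-V$. Therefore
$$
\sum_wp_t(w)\log\frac{p_t(w)}{m_t(w)}\le-\frac{h(\mu)}t-\log\frac{\mu(A)}t-\log t-\frac1t\int\vf\,d\mu+V+\frac{P+t}t.
$$
For an equilibrium state, the right side equals $1+V-\log\mu(A)$.
\end{proof}

\subsection{Product structure}
Let $\mu_1,\mu_2$ be hyperbolic equilibrium states, possibly equal, with blocks $A_1,A_2$ and boxes $B_1,B_2$. Let $c$ be a branch from $B_1$ to $B_2$, and assume that there is a branch $c'$ from $B_2$ to $B_1$. For $(x,y)\in A_1\times A_2$ define the compact set
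$$
\Gamma(x,y)=\{z\in X:\ z_0\in c,\ \ z_{-j}\in Q_{T^{-j}x}\text{ and }z_{|c|+j}\in Q_{T^jy}\text{ for all }j\ge0\}.
$$
Its elements have the past of $x$ and the future of $y$, in the following sense. By (SC1) and (SC2),
\begin{equation}\label{eq.gamma}
d(z_{-j},x_{-j})\le\lambda^j\quad\text{and}\quad d(z_{|c|+j},y_j)\le\lambda^j\qquad\text{for }z\in\Gamma(x,y),\ j\ge0.
\end{equation}

\begin{proposition}\label{prop.product}
If $\mu_1(Z)=0$, then for $\mu_1\times\mu_2$-a.e.\ $(x,y)\in A_1\times A_2$ the set $\Gamma(x,y)$ is not contained in $Z$.
\end{proposition}

\begin{proof}
Let $\ve>0$ be small, and take an open set $O\supset Z$ with $\mu_1(O)<\ve$. The indicator of $O$ is the increasing limit of functions $g:X\to[0,1]$, each a Lipschitz function of finitely many coordinates. If $\Gamma(x,y)\subset Z$, then by compactness $g>1/2$ on $\Gamma(x,y)$ for all but finitely many of these $g$. So it is enough to fix one $g$, and to bound the measure of
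$$
G=\{(x,y)\in A_1\times A_2: g>\tfrac12\text{ on }\Gamma(x,y)\}
$$
by a quantity that is independent of $g$ and tends to $0$ with $\ve$.

Let $g$ depend on the coordinates in $[-I,I]$. For $p\in M$ and $j\ge I$, write $g_j(p)$ for the value of $g$ on the segment $(f^{j-I}p,\ldots,f^{j+I}p)$. Let $E$ be the set of pairs $(v,w)$, where $v$ is a tube of $A_1$ and $w$ is a tube of $A_2$, both longer than $I$, such that:
\begin{enumerate}[(a)]
\item every $p\in v$ satisfies $I+\#\{j\in[I,|v|-I]:g_j(p)>\frac12\}\le3\ve|v|$;
\item every $p\in vcw$ satisfies $g_{|v|}(p)>\frac12$.
\end{enumerate}
Let $p^i_t,m^i_t$ be the measures associated with $\mu_i$.

\dfn{Step 1} $\liminf_{t\to0}(p^1_t\times p^2_t)(E)\ge(\mu_{1,A_1}\times\mu_{2,A_2})(G)$.

Let $(x,y)\in G$, and suppose that the backward Birkhoff averages of $g$ at $x$ converge to $\int g\,d\mu_1<\ve$. We claim that $(w_n(T^{-n}x),w_{n'}(y))\in E$ for all large return times $n,n'$. By \eqref{eq.shadow}, the sum of the $g_j(p)$ in (a) differs from the corresponding Birkhoff sum along $x$ by a bounded amount. This gives (a). If (b) failed for arbitrarily large $n,n'$, the offending orbit segments would accumulate on a point $z\in\Gamma(x,y)$ with $g(z)\le\frac12$. This proves the claim.

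Now take $W_-$ for $\mu_1$ and, independently, $W_+$ for $\mu_2$. Given $(x,y)$, their lengths tend to infinity in probability as $t\to0$. Fatou's lemma completes the step.

\dfn{Step 2} $(m^1_t\times m^2_t)(E)\le K\ve$, where $K$ depends only on $c$ and $c'$.

Fix $n$, and consider the finitely many $(v,w)\in E$ with $|vcwc'|=n$. The branches $vcwc'$ generate a finite ring of strips. By additivity of the degree, each of them contains an atom of this ring that is a branch. Assign one such atom to each pair. Distinct atoms are disjoint, so Lemma \ref{lem.upper} applies to them.

We bound the number of pairs assigned to one atom. Fix a point $p$ in it. Since tubes of equal length are equal or disjoint, such a pair $(v,w)$ is determined by $|v|$. By (b), $j=|v|$ satisfies $g_j(p)>\frac12$. Apply (a) to the longest $v$ that occurs: there are at most $3\ve n$ such values of $j$. Therefore, with $n_0=|c|+|c'|$,
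$$
\sum_{(v,w)\in E,\ |vcwc'|=n}e^{\vf(v)+\vf(w)-P(|v|+|w|)}\le3\ve n\,e^{Pn_0-\vf(c)-\vf(c')}.
$$
Multiply by $t^2e^{-t(n-n_0)}$ and sum over $n$. Since $t^2\sum_nne^{-tn}\le1$ and $t<1$, the step follows.

\dfn{Step 3} \emph{Conclusion.} Write $p=p^1_t\times p^2_t$ and $m=m^1_t\times m^2_t$. The total mass of $m$ is at most $1$. So the log-sum inequality, applied to $E$ and to its complement, gives
$$
p(E)\log\frac1{m(E)}\le\log2+\sum p\log\frac pm.
$$
By Lemma \ref{lem.random}, the right side is at most a constant $K'$ independent of $t,\ve,g$. Steps 1 and 2 now give $(\mu_{1,A_1}\times\mu_{2,A_2})(G)\le K'/\log(1/K\ve)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm.B}}
By Proposition \ref{prop.charts}, the measures in the statement have invariant manifolds and saddle charts. Below, genericity is tested on a countable family of bounded Lipschitz functions of finitely many coordinates that separates measures.

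\medskip\noindent{\bf Uniqueness and countability.} Let $\mu_1,\mu_2$ be equilibrium states in the same class, so that branches $c,c'$ exist. Let $Z$ be the set of points that are not forward generic for $\mu_1$. By Proposition \ref{prop.product}, there are a pair $(x,y)$, with $y$ generic for $\mu_2$, and a point $z\in\Gamma(x,y)\setminus Z$. By \eqref{eq.gamma}, $z$ is also forward generic for $\mu_2$. Hence $\mu_1=\mu_2$.

The same argument applies to any two equilibrium states that have blocks with the same box, since a tube can serve as $c$ and $c'$. As the boxes come from a countable family, there are at most countably many such equilibrium states.

\medskip\noindent{\bf Support.} Let $\mu$ be the equilibrium state of a class, with block $A$ and box $B$, and take $\mu_1=\mu_2=\mu$. For any branch $c$ from $B$ to $B$, the set $\{z:z_0\in c\}$ contains every $\Gamma(x,y)$. So it has positive measure. A branch between the boxes of any two measures in the class can be prolonged on both sides to such a $c$, so the same holds for it.

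By Lemma \ref{lem.hetero}, the support of $\mu$ therefore contains ${\rm HC}(\mathcal O)$ for each periodic orbit $\mathcal O$ in the class. Let $\nu$ be in the class, and let $y$ be a typical point of its block. Using the tubes $w_{a+b}(T^{-a}y)$ with $a,b\to\infty$, together with \eqref{eq.shadow}, we get $y\in{\rm supp}\,\mu$. By ergodicity, ${\rm supp}\,\nu\subset{\rm supp}\,\mu$.

\medskip\noindent{\bf The Bernoulli property.} We use the following theorem of Berbee \cite{Ber}, see also \cite[Section 4]{Bra}. Let $(Y_j)$ be a stationary ergodic process. Suppose that, for some $n$, the joint law of $(Y_j)_{j\le0}$ and $(Y_j)_{j\ge n}$ is not singular with respect to the product of its two marginals. Then, for some $\pi\ge1$, the process splits into $\pi$ sets that are cyclically permuted by the shift, and on each of them the process of $\pi$-blocks is weak Bernoulli.

Fix a tube $c$ of $A$. For each $p\in M$ and Lebesgue-a.e.\ $R>0$, the series $\sum_{j\ge0}\mu\{x:|d(x_0,p)-R|\le\lambda^j\}$ converges, because its integral in $R$ is finite. Using balls $B(p,R)$ with this property, we obtain an increasing sequence of finite partitions of $M$ that generates the Borel sets. Let $\mathcal P$ be one of them, and let $Y_j(x)$ be the atom that contains $x_j$.

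By the Borel-Cantelli lemma and \eqref{eq.gamma}, there are $J$ and a set $A'\subset A$ of positive measure such that, for $x,y\in A'$ and $z\in\Gamma(x,y)$,
$$
Y_{-j}(z)=Y_{-j}(x)\quad\text{and}\quad Y_{|c|+j}(z)=Y_j(y)\qquad\text{for all }j\ge J.
$$
Suppose that the joint law of $(Y_j)_{j\le-J}$ and $(Y_j)_{j\ge J+|c|}$ is singular with respect to the product of its marginals. Take a set of pairs that is null for the joint law and has full product measure, and let $Z\subset X$ be its preimage. Then $\mu(Z)=0$, but $\Gamma(x,y)\subset Z$ for a.e.\ $(x,y)\in A'\times A'$. This contradicts Proposition \ref{prop.product}. So Berbee's theorem applies to $\mathcal P$.

Next we bound the period. Let $\vartheta:X\to\Z/\pi\Z$ be measurable with $\vartheta\circ T=\vartheta+1$. The conditional measures on its level sets are distinct and $T^\pi$-ergodic. Almost every point is forward and backward $T^\pi$-generic for the measure of its level set. By Proposition \ref{prop.product}, for a.e.\ $(x,y)\in A\times A$ there is such a point $z\in\Gamma(x,y)$. Then \eqref{eq.gamma} gives $\vartheta(z)=\vartheta(x)$ and $\vartheta(z)+|c|=\vartheta(y)$. Since $\vartheta(x)=\vartheta(y)$ with positive probability, $\pi$ divides $|c|$.

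Along our sequence of partitions, each period divides the next. So the period $\pi$ and the cyclic sets are eventually constant. Weak Bernoulli processes are Bernoulli \cite{FO}, and an increasing limit of Bernoulli factors is Bernoulli \cite{Orn}. Hence $T^\pi$ is Bernoulli on each cyclic set. It follows, as in \cite{ASS}, that $(T,\mu)$ is isomorphic to the product of a Bernoulli shift and the rotation on $\pi$ points. This proves Theorem \ref{thm.B}, and with it Theorem \ref{thm.A}. \qed

\section{Non-adapted measures}\label{sec.example}

In this section we prove Theorem \ref{thm.C}. We remove from a horseshoe a closed set that misses the invariant manifolds of two Bernoulli measures, but meets most concatenations of their orbits.

\dfn{The map} On the flat torus $\R^2/(2\Z)^2$, consider the four rectangles $R_i=(\frac i9,\frac{i+1}9)\times(0,1)$, for $i\in\{1,3,5,7\}$, and the map $(u,s)\mapsto(9u-i,\frac{s+i}9)$ on $R_i$. Its maximal invariant set $\Lambda$ is a compact horseshoe. We label the rectangles by $\{0,1\}\times\{+,-\}$, so that a point of $\Lambda$ is a two-sided sequence of symbols, each with a \emph{digit} and a \emph{sign}. A \emph{run} is a maximal interval of positions with constant sign.

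Fix a large $n_0$, and put $k_n=\lfloor\log_4(n/\log^3n)\rfloor$ for $n\ge n_0$. Let $\Sing_0\subset\Lambda$ consist of the two fixed points with all digits $0$, and of the sequences for which position $0$ lies in a finite run, of length $n$, such that:
\begin{enumerate}[$\circ$]
\item $n<n_0$, or
\item the positions $-k_n,\ldots,k_n$ lie in the run and carry the digit $0$.
\end{enumerate}
Since $k_n\to\infty$, the set $\Sing_0$ is closed. Let $\Sing$ be the union of $\Sing_0$ and the complement of the rectangles. Define $f$ as above outside $\Sing$, and $f=(0,0)$ on $\Sing$. The metric is flat, $df$ is constant and $d(\cdot,\Sing)\le\frac1{18}$. So conditions (A1)--(A7) of \cite{LOP} hold with $a=3$ and with radii $d(\cdot,\Sing)/20$.

Let $\mu_\pm$ be the measure on $\Lambda$ with constant sign $\pm$ and independent uniform digits. It gives zero measure to $\Sing$, has entropy $\log2$, and has exponents $\pm\log9$.

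\medskip\noindent{\bf Entropy.} Let $\nu\neq\mu_\pm$ be ergodic. If $\nu(\Sing)>0$, then $\nu$ is the Dirac measure at $(0,0)$. If the sign is a.e.\ constant, then $h(\nu)<\log2$. In the remaining case, a typical sequence is a concatenation of finite runs. Each has a length $n\ge n_0$ and does not contain $2k_n+1$ consecutive zeros. The number $N_n$ of such runs of length $n$ satisfies
$$
N_n2^{-n}\le2\big(1-2^{-2k_n-1}\big)^{\lfloor n/(2k_n+1)\rfloor}\le2e^{-\kappa\log^2n}
$$
for an absolute constant $\kappa>0$. Choose $n_0$ so that $\sum_{n\ge n_0}N_n2^{-n}<1$. By Jensen's inequality, the entropy of the law of a run is then smaller than $\log2$ times its mean length. Inducing on the times at which a run starts, Abramov's formula gives $h(\nu)<\log2$. So $\mu_\pm$ are the only ergodic measures of maximal entropy.

\medskip\noindent{\bf Homoclinic relation.} For $x$ typical for $\mu_\pm$, let $W^s(x)$ and $W^u(x)$ be the maximal vertical and horizontal segments through $x_0$ in its rectangle. A point of $\Lambda$ on them has the symbols of $x$ at all positions $j\ge0$, respectively $j\le0$. Its run through position $0$ is infinite, and it is not a fixed point. So the segments miss $\Sing$, and (IM1)--(IM3) hold.

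Let $x,y$ be typical for the two different measures. Consider the sequence that copies $x$ at positions $j\le0$ and continues with the future of $y$. It has no finite run, so its orbit misses $\Sing$. It is a transverse orbit from $x$ to $y$. Thus $\mu_+$ and $\mu_-$ are homoclinically related.

\medskip\noindent{\bf Integrability.} Let $N\geq n_0$, and let $p\in\Lambda$ have constant sign and satisfy $d(p,\Sing)\le9^{-N-2}$. Then $p$ agrees with a point of $\Sing_0$ at all positions $|j|\le N$. That point is fixed or has a run of length $n>N$ through position $0$. So $p$ has the digit $0$ at all positions $|j|\le k_N$, and
$$
\mu_\pm\{d(\cdot,\Sing)\le9^{-N-2}\}\le2^{-2k_N-1}\le2N^{-1}\log^3N.
$$
Hence $|\log d(\cdot,\Sing)|^\gamma$ is integrable for every $0<\gamma<1$. \qed

\section{Codimension one partially hyperbolic endomorphisms}\label{sec.ph}

In this section we prove Theorem \ref{thm.D}. We use some standard facts, valid in class $C^1$. The line $E^c_x$ depends only on $x_0$, and every vector outside it grows exponentially. Every $x\in X$ has an unstable disc $W^u(x)$ of uniform size, uniformly transverse to $E^c$ and uniformly contracted in the past. There is also a continuous, locally invariant family of $C^1$ arcs through the points $x_0$, tangent at $x_0$ to $E^c$ \cite[Theorem 5.5]{HPS}. We call them center plaques.

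\subsection{Finiteness}
Let $\mu$ be ergodic, with center exponent $\lambda^c$. Then
\begin{equation}\label{eq.ruelle}
h(\mu)\le\log\deg f+\max\{0,-\lambda^c\}.
\end{equation}
This is Ruelle's argument \cite{Rue} applied to inverse branches, see also \cite{Liu}. Indeed, fix $n$ and a very fine partition $\mathcal P$ into cubes of comparable sizes. Then $h_\mu(f^n,\mathcal P)\le H_\mu(\mathcal P\,|\,f^{-n}\mathcal P)$. Each cube has $(\deg f)^n$ preimages under $f^n$. The preimage that contains a point $p$ meets at most $C\max\{1,\|df^n_p|_{E^c}\|^{-1}\}$ cubes, with $C$ independent of $n$. Take logarithms, integrate, and let the mesh tend to $0$ and then $n\to\infty$ to get \eqref{eq.ruelle}.

Suppose that $h(\mu)\ge\log\deg f+\chi$ with $\chi>0$. Then $a=\log\|df|_{E^c}\|+\chi/2$ has negative integral. Choose $\delta=\delta(\chi)$ such that $f$ maps the center plaque of radius $\delta$ at $x$ into the plaque at $Tx$, multiplying lengths by at most $e^{a(x)}$. Let $W^s(x)$ be the open plaque of radius
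$$
\delta(x)=\delta\inf_{n\ge0}\exp\Big(-\sum_{0\le j<n}a(T^jx)\Big).
$$
We have $\delta(x)>0$ a.e.\ and $\delta(Tx)\ge e^{a(x)}\delta(x)$, so $\mu$ has invariant manifolds. The tangent vectors to $W^s(x)$ are contracted, so $W^s(x)$ is tangent to $E^c$ everywhere. If the infimum is attained at $n$, then $\delta(T^nx)=\delta$. Thus $\{\delta(x)=\delta\}$ has positive measure.

Cover $M$ by finitely many balls, so small that $W^u(x)$ crosses $W^s(y)$ transversally whenever $x_0,y_0$ lie in the same ball and $\delta(y)=\delta$. Each $\mu$ as above charges one of the sets $\{x:x_0\text{ is in the ball},\ \delta(x)=\delta\}$. Two measures that charge the same set are homoclinically related. Taking $\chi=\htop(f)-\log\deg f$ and applying Theorem \ref{thm.A}(1), we obtain the first part of Theorem \ref{thm.D}.

\subsection{Uniqueness}
Assume that every point is non-wandering, so that recurrent points are dense. Let $\nu$ be ergodic with $h(\nu)>\log\deg f$. Fix a block $A$ of $\nu$, with box $B$, and a point $y\in A$. We use Sections \ref{sec.branches} and \ref{sec.count} with $\vf=0$.

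\dfn{Claim 1} The sets $f^{-n}W^s(y)$ contain arbitrarily long arcs.

\begin{proof}
Fix $\log\deg f<h'<h(\nu)$. Suppose that the number of tubes of length $n$ is $O(e^{nh'})$. Then a law on tubes with mean length $1/t$ has entropy at most $h'/t+O(\log(1/t))$, which contradicts Lemma \ref{lem.random} for small $t$. So there are at least $e^{nh'}$ tubes of length $n$, for infinitely many $n$.

Let $w$ be one of them. By (B2), the map $(s_B,u_y\circ f^n)$ differs from $\Theta_w$ by less than $1/4$ after its second component is rescaled. As $\deg w=1$, it takes on $w$ every value $(s,0)$ with $|s|\le1/2$. Since $\{u_y=0\}\subset W^s(y)$, the length of $w\cap f^{-n}W^s(y)$ is at least a positive constant that depends only on $B$. The tubes are disjoint, and $f^{-n}W^s(y)$ is a union of $(\deg f)^n$ arcs. So one of these arcs has length at least a constant times $e^{nh'}/(\deg f)^n$.
\end{proof}

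Let $N\subset M$ be the set of limits of midpoints of arcs $\gamma_i\subset f^{-n_i}W^s(y)$ whose lengths tend to infinity. This set is closed, and it is non-empty by Claim 1. Lifting arcs by $f$ shows that $f^{-1}N\subset N$.

\dfn{Claim 2} $N=M$.

\begin{proof}
The arcs $\gamma_i$ are tangent to $E^c$, and the discs $W^u(x)$ have codimension one. So there is $\ve>0$ such that any such arc of length $2$, with midpoint within $\ve$ of $x_0$, crosses $W^u(x)$ transversally and away from its boundary. Passing to the limit, $W^u(x)$ meets $N$ whenever $d(x_0,N)<\ve$.

Let $p$ be recurrent with $d(p,N)<\ve$, and take $x\in X$ with $x_0=p$. For arbitrarily large $n$ we have $d(x_n,N)<\ve$, so $W^u(T^nx)$ meets $N$. Pulling back by $f^n$, we find points of $N$ exponentially close to $p$. Hence $p\in N$. Since recurrent points are dense, $N$ contains its own $\ve$-neighborhood. As $M$ is connected, $N=M$.
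\end{proof}

By Claim 2, every disc $W^u(x)$ crosses some $f^{-n}W^s(y)$ transversally. This holds for every $y\in A$, so $\mu\preceq\nu$ for any two ergodic measures with entropy larger than $\log\deg f$. They all lie in one homoclinic class, and Theorem \ref{thm.A} gives a unique measure of maximal entropy $\mu$.

Finally, a point that is recurrent for $f$ is recurrent for every $f^n$. So $f^n$ satisfies the same hypotheses, and $\mu$ is its unique measure of maximal entropy. Hence $\mu$ is ergodic for every $f^n$. The rotation in Theorem \ref{thm.A} is therefore trivial, and $\mu$ is Bernoulli. \qed

\end{document}
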